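\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Free spline modules and magic configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tetrahedral partitions of a ball in $\RR^3$ whose module of $C^r$ splines is free for every $r$. On any other partition the module fails to be free for all $r$ beyond an explicit bound. Hence Rose's conjecture that freeness descends from $r$ to $r-1$, although false in $\RR^3$, holds on each partition with finitely many exceptions. The main step concerns syzygies on powers of linear forms in three variables, which we study via divisors on a blow up of $\PP^2$. For large exponents, these syzygies are generated in codimension two exactly when the forms define the lines of a magic configuration in the sense of Murty. For the partitions in the classification we obtain the dimension of the spline space for every degree and order of smoothness.
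\end{abstract}
\maketitle

\section{Introduction}
Let $\Delta$ be a simplicial complex in $\RR^3$ whose support is a topological $3$-ball, and let $\hat\Delta\subseteq\RR^4$ be the cone over $\Delta$. The piecewise polynomial $C^r$ functions on $\hat\Delta$ form a graded module $C^r(\hat\Delta)$ over $A=\RR[x_0,x_1,x_2,x_3]$. Its degree $d$ piece is the space $C^r_d(\Delta)$ of $C^r$ splines of degree at most $d$ on $\Delta$. The problem of deciding when a spline module is free goes back to Billera and Rose \cite{br}, and appears among the open problems in \cite[\S4.2.1]{lst}. When $C^r(\hat\Delta)$ is free, $\dim C^r_d(\Delta)$ is a sum of local contributions for every $d$.

For a triangulated disk in the plane, Schenck and Stillman \cite{sst} show that the module is free for all $r$ if every interior edge extends along edges in a straight line to the boundary, and that otherwise it is not free for large $r$. Rose conjectured that in any dimension, freeness of $C^r(\hat\Delta)$ implies freeness of $C^{r-1}(\hat\Delta)$. In \cite{ds}, Dalbec and Schenck prove this in the plane and disprove it in all higher dimensions. In $\RR^3$ there is a homological criterion for each fixed $r$ \cite{s1}, and freeness for all $r$ has been proved for special subdivisions, such as the Alfeld split \cite{s3}, \cite{sso}. To our knowledge, no analog of the planar classification has been found.

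To state one, we need some terminology. For an interior face $\gamma$, let $Z(\gamma)$ be the set of planes spanned by the triangles containing $\gamma$. For a plane $H$, let $\Delta_H$ be the subcomplex generated by the interior triangles lying in $H$.

A set $Z$ of planes through a point $v$ is {\em magic} if there is a finite set $P$ of lines through $v$, not all coplanar and carrying positive weights, such that $Z$ consists of the planes spanned by pairs of lines of $P$, and the weights in each plane of $Z$ add up to one. We will see that $P$ is determined by $Z$. Its members are the {\em heavy lines} of $Z$. By a theorem of Ackerman, Buchin, Knauer, Pinchasi and Rote \cite{abkpr}, conjectured by Murty \cite{m}, a magic set is of one of three types:
\begin{enumerate}
\item[(I)] $k\ge2$ planes through a line, and one plane not containing that line;
\item[(II)] the $\binom B2$ planes spanned by $B\ge4$ lines, no three of which are coplanar;
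\item[(III)] in suitable coordinates, the nine planes $x_i=0$, $x_i\pm x_j=0$.
\end{enumerate}
An edge $e$ is {\em heavy at} an endpoint $v$ if $v$ is interior, $e$ spans a heavy line of $Z(v)$, and every plane of $Z(v)$ containing $e$ belongs to $Z(e)$. Our main result is:

\begin{thm}\label{main}
Let $r_0(\Delta)$ be the number defined in \eqref{r0}. The following are equivalent.
\begin{enumerate}
\item $C^r(\hat\Delta)$ is free for every $r\ge0$.
\item $C^r(\hat\Delta)$ is free for some $r\ge r_0(\Delta)$.
\item $\Delta$ satisfies the following three conditions.
\begin{enumerate}
\item[(a)] $H_i(\Delta_H,\Delta_H\cap\partial\Delta;\RR)=0$ for $i=0,1$ and every plane $H$.
\item[(b)] $Z(v)$ is magic for every interior vertex $v$.
\item[(c)] For every interior vertex $v$ and heavy line $u$ of $Z(v)$, there are edges $v_0v_1,\ldots,v_{s-1}v_s$ contained in $u$, with $v_0=v$ and $s\ge1$, such that each $v_{i-1}v_i$ is heavy at $v_{i-1}$, and the last edge is not heavy at $v_s$.
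\end{enumerate}
\end{enumerate}
\end{thm}

In particular, the set of $r$ for which $C^r(\hat\Delta)$ is free is either finite or all of $\mathbb{Z}_{\ge0}$. Some lower bound on $r$ is needed in (2), as the counterexample in \cite{ds} shows. We do not classify the sporadic free modules with $r<r_0(\Delta)$.

Inverse systems were applied to splines by Geramita and Schenck \cite{gs}, and DiPasquale and Villamizar \cite{dv} use the fatpoints dual to $Z(v)$ to obtain lower bounds on vertex stars. For recent work on fans cut out by planes, see \cite{c}. Our vanishing argument uses the technique applied to Postnikov--Shapiro ideals in \cite{s2}: pass to a blow up of $\PP^2$, and remove disjoint negative curves from the relevant divisor.

In \S2 we express the syzygies at a vertex as the first cohomology of a divisor. In \S3 we find an obstruction to generating them by the syzygies along edges. It is a sum of nonnegative terms, and vanishes precisely for magic sets. In \S4 we show that for a magic set there is no further obstruction, for any exponent. Theorem~\ref{main} is proved in \S5, and \S6 contains examples.

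\section{Syzygies and fatpoints}
Let $R=\RR[x_1,x_2,x_3]$, and let $Z$ be a set of $z$ planes through the origin which do not all contain a common line. For $H\in Z$ choose a defining linear form $\ell_H$. Fix $n\ge1$; for splines we will take $n=r+1$. For $T\subseteq Z$, put
\[
J(T)=\langle \ell_H^n\mid H\in T\rangle,\qquad
\Syz(T)=\ker\Big(\bigoplus_{H\in T}R(-n)\longrightarrow J(T)\Big).
\]
We regard $\Syz(T)$ as a submodule of $\Syz(Z)$. An {\em axis} is a line $u$ contained in at least two planes of $Z$. We write $Z_u$ for the set of these planes, and $k_u=|Z_u|$. We say that $\Syz(Z)$ is {\em locally generated} if $\Syz(Z)=\sum_u\Syz(Z_u)$.

Let $R$ act by differentiation on a polynomial ring $S$ in the dual variables. In $\PP^2=\operatorname{Proj}S$, the form $\ell_H$ is a point $p_H$, with ideal $\wp_H$. An axis $u$ corresponds to a line, which contains $p_H$ iff $H\in Z_u$. Whenever a degree $d\ge n$ is under discussion, we put
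\[
m=d-n+1.
\]

\begin{thm}[Emsalem and Iarrobino, \cite{ei}]\label{ei}
Under the pairing of $R_d$ with $S_d$, the annihilator of $\ell_H^nR_{d-n}$ is $(\wp_H^m)_d$. The same holds in any number of variables.
\end{thm}

Let $X$ be the blow up of $\PP^2$ at the points $p_H$, $H\in Z$. Write $E_H$ for the exceptional curves and $E_0$ for the pullback of a line, so that $K_X=-3E_0+\sum E_H$. Put
\[
D_T=dE_0-m\sum_{H\in T}E_H .
\]
By Theorem~\ref{ei}, the map dual to $\bigoplus_{H\in T}\ell_H^nR_{d-n}\to R_d$ is the restriction $S_d\to\bigoplus_{H\in T}(S/\wp_H^m)_d$. Since $d\ge m-1$, the target is the space of sections of $\OO(d)$ on the fatpoints. Taking cokernels gives
\begin{equation}\label{dual}
\Syz(T)_d^*\simeq H^1(X,D_T).
\end{equation}
Under this isomorphism, the inclusion $\Syz(T)_d\subseteq\Syz(Z)_d$ is dual to the natural map $H^1(D_Z)\to H^1(D_T)$. The next lemma is well known; see \cite{gs}.

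\begin{lemma}\label{pencil}
If $T$ consists of $k\ge2$ planes through a line, then
\[
\dim\Syz(T)_d=\sum_{i=1}^m\big((k-1)i-n\big)_+,
\]
where $(a)_+=\max\{a,0\}$. The first syzygy occurs in degree $n+\lfloor n/(k-1)\rfloor$.
\end{lemma}
\begin{proof}
The forms involve only two variables. By Theorem~\ref{ei} on $\PP^1$, the ideal they generate in those variables has dimension $\min\{ki,n+i\}$ in degree $n+i-1$. So there are $((k-1)i-n)_+$ independent syzygies in that degree. Adjoining the third variable sums these numbers over $i\le m$.
\end{proof}

If $\Syz(Z)$ is locally generated, then for every $d\ge n$ we have
\begin{equation}\label{chi}
0\le\dim\big(R/J(Z)\big)_d\le\chi(d):=\binom{d+2}2-z\binom{m+1}2+\sum_u\dim\Syz(Z_u)_d .
\end{equation}
We next determine when $\chi$ can remain nonnegative for large $n$.

\section{Magic configurations and the obstruction}
The leading term of $\chi$ is governed by the $C^1$ function
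\[
g(s)=s^2-z+\sum_u\frac{(k_u-s)_+^2}{k_u-1},\qquad
g'(s)=2\Big(s-\sum_u\frac{(k_u-s)_+}{k_u-1}\Big).
\]
The function $g'$ is strictly increasing. There are at least three axes, and $k_u\le z-1$, so $g'(1)<0<g'(z-1)$. Let $t\in(1,z-1)$ be the zero of $g'$, and put
\[
a_u=\frac{(k_u-t)_+}{k_u-1},\qquad \delta(Z)=-g(t).
\]
Then $0\le a_u<1$, $\sum a_u=t$, and $\delta(Z)\le z$.

\begin{lemma}\label{identity}
We have
\[
\delta(Z)=\sum_{H\in Z}\Big(1-\sum_{u\subseteq H}a_u\Big)^2+2\sum_{\{u,u'\}}a_ua_{u'},
\]
where the last sum is over the pairs of distinct axes whose span is not in $Z$. Moreover, $\delta(Z)=0$ iff $Z$ is magic. In that case the heavy lines are the axes with $k_u>t$, and their weights are the $a_u$.
\end{lemma}
\begin{proof}
Put $Q=\sum(k_u-1)a_u^2$. When the right hand side is expanded, every pair of distinct axes contributes $2a_ua_{u'}$, so we obtain
\[
z-2\sum k_ua_u+\Big(\sum a_u\Big)^2+Q.
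\]
If $a_u>0$ then $k_u=t+(k_u-1)a_u$, hence $\sum k_ua_u=t^2+Q$. The expression is therefore $z-t^2-Q=-g(t)$.

Suppose $\delta(Z)=0$, and let $P=\{u\mid a_u>0\}$. Any two lines of $P$ span a plane of $Z$. Each plane of $Z$ has total weight one, and since $a_u<1$ it contains at least two lines of $P$. So $Z$ is magic.

Conversely, let $Z$ be magic with respect to a set $P$ with weights $w_u$, of total weight $s$. Each $u\in P$ is an axis, and the planes of $Z_u$ partition $P\setminus\{u\}$. Thus $k_u(1-w_u)=s-w_u$, that is, $w_u=(k_u-s)/(k_u-1)$. If an axis $u$ is not in $P$, the planes of $Z_u$ contain disjoint subsets of $P$, so $k_u\le s$. It follows that $g'(s)=0$. Hence $s=t$, $a_u=w_u$ on $P$, and $a_u=0$ off $P$. The formula now gives $\delta(Z)=0$.
\end{proof}

\begin{prop}\label{notmagic}
If $Z$ is not magic and $n\ge z^3/\sqrt{\delta(Z)}$, then $\Syz(Z)$ is not locally generated.
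\end{prop}
\begin{proof}
Write $\delta=\delta(Z)>0$. Choose an integer $m$ so that $y=m+\frac12$ is within $\frac12$ of $n/(t-1)$, and let $d=n+m-1$. Since $\delta\le z$, we have $n/(t-1)\ge n/z\ge3$. So $m\ge1$ and $y\ge n/(2z)$, which gives $\delta y^2\ge z^4/4$.

A convex function is bounded at the midpoint of an interval by its average. By Lemma~\ref{pencil},
\[
\dim\Syz(Z_u)_d\le\int_{1/2}^{y}\big((k_u-1)x-n\big)_+\,dx\le\frac{\big((k_u-1)y-n\big)_+^2}{2(k_u-1)}.
\]
Also $(d+1)(d+2)=(n+y)^2-\frac14$ and $m(m+1)=y^2-\frac14$. Putting $s=1+n/y$, we find
\[
2\chi(d)\le y^2g(s)+\frac{z-1}4 .
\]
There are at most $\binom z2$ axes, so $g'$ has Lipschitz constant at most $z^2$. As $g'(t)=0$, this gives $g(s)\le-\delta+z^2(s-t)^2/2$. Finally, $|s-t|\le(t-1)/(2y)\le(z-2)/(2y)$. Therefore
\[
2\chi(d)\le-\frac{z^4}4+\frac{z^2(z-2)^2}8+\frac{z-1}4<0,
\]
and \eqref{chi} fails.
\end{proof}

\begin{example}
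Let $Z$ consist of the seven planes $x_i=0$ and $x_1\pm x_2\pm x_3=0$. Six axes have $k_u=3$ and three have $k_u=2$. We find $t=9/4$, and $a_u=3/8$ on the six triple axes, so
\[
\delta(Z)=3\left(1-\tfrac34\right)^2+4\left(1-\tfrac98\right)^2=\tfrac14 .
\]
For $n\ge2$, the value of $\chi(2n-2)$ is $-n/2$ if $n$ is even and $(3-n)/2$ if $n$ is odd. So local generation already fails for $n=2$ and all $n\ge4$, well before the bound of Proposition~\ref{notmagic}.
\end{example}

Lines through the origin are points of the real projective plane, so magic sets are described by the following result.

\begin{thm}[Ackerman, Buchin, Knauer, Pinchasi and Rote, \cite{abkpr}]\label{murty}
Let $P$ be a finite noncollinear set in the real projective plane. Suppose the points have positive weights, with sum one on each line containing at least two of them. Then all but one of the points are collinear, or no three are collinear, or $P$ is projectively equivalent to the failed Fano configuration
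\[
(1:0:0),\ (0:1:0),\ (0:0:1),\ (1:\pm1:\pm1).
\]
\end{thm}

This yields the three types in the introduction; three noncollinear points give type I with $k=2$. The weights are $1/k$ and $1-1/k$ in type I, $1/2$ in type II, and $1/2$ and $1/4$ in type III. In every case
\begin{equation}\label{small}
|P|\le z,\qquad a_u\ge1/z\ \text{ for }u\in P.
\end{equation}

\section{Negative curves and the magic case}
In this section $Z$ is magic, $P$ is its set of heavy lines, and $n\ge1$ is arbitrary. For $u\in P$, let
\[
C_u=E_0-\sum_{H\in Z_u}E_H
\]
be the proper transform of the line corresponding to $u$. It is a smooth rational curve with $C_u^2=1-k_u$ and $K_X\cdot C_u=k_u-3$. Any two heavy lines span a plane of $Z$, so the curves $C_u$ are pairwise disjoint. Fix $d\ge n$, write $D=D_Z$, and put
\[
b_u=\Big(m-\Big\lfloor\frac n{k_u-1}\Big\rfloor\Big)_+,\qquad N=\sum_{u\in P}b_uC_u,\qquad G=D-N .
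\]
We compute
\begin{equation}\label{deg}
(D-jC_u)\cdot C_u=n-1-(k_u-1)(m-j).
\end{equation}
This is at most $-2$ for $0\le j<b_u$, and at least $-1$ for $j=b_u$. Consequently
\begin{equation}\label{window}
G\cdot C_u\ge-1,\qquad\text{and}\qquad (K_X-G)\cdot C_u\ge0\ \text{ if }b_u>0 .
\end{equation}

\begin{lemma}\label{reduce}
With this notation:
\begin{enumerate}
\item $h^0(D)=h^0(G)$.
\item If $H^1(G)=0$, then $\Syz(Z)_d=\sum_{u\in P}\Syz(Z_u)_d$.
\item If $G\cdot E_0\ge0$, then $\dim\Syz(Z)_d\ge\sum_{u\in P}\dim\Syz(Z_u)_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sheaf $\OO_N(D)=\bigoplus_u\OO_{b_uC_u}(D)$ is filtered by line bundles on the curves $C_u$, with the degrees \eqref{deg} for $0\le j<b_u$. So it has no sections, which proves (1). By Lemma~\ref{pencil},
\[
h^1(\OO_N(D))=\sum_{u\in P}\ \sum_{0\le j<b_u}\big((k_u-1)(m-j)-n\big)=\sum_{u\in P}\dim\Syz(Z_u)_d .
\]
Consider the exact sequence
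\[
H^1(G)\longrightarrow H^1(D)\stackrel{\rho}{\longrightarrow}\bigoplus_{u\in P}H^1(\OO_{b_uC_u}(D))\longrightarrow H^2(G).
\]
The divisor $D_{Z_u}-D=m\sum_{H\notin Z_u}E_H$ is effective and disjoint from $C_u$. Hence the component of $\rho$ indexed by $u$ factors through $H^1(D_{Z_u})$. If $H^1(G)=0$, it follows that $H^1(D)\to\bigoplus_uH^1(D_{Z_u})$ is injective, and (2) follows from \eqref{dual}. If $G\cdot E_0\ge0$, then $h^2(G)=h^0(K_X-G)=0$. So $\rho$ is surjective, which gives (3).
\end{proof}

To apply Lemma~\ref{reduce} we need two vanishing statements. The first is standard.

\begin{lemma}\label{star}
Let $Y\subseteq\{p_H\}$ be the set of intersection points of $B\ge3$ lines in $\PP^2$, no three concurrent, and let $E_Y$ be the sum of the exceptional curves over $Y$. If $j\ge0$ and $c\ge(B-1)j-1$, then $H^1(cE_0-jE_Y)=0$.
\end{lemma}
\begin{proof}
For $j=0$ this is $H^1(\PP^2,\OO(c))=0$. Let $j\ge1$ and $p\in Y$, and let $f$ be the product of the $B-2$ lines not through $p$. Then $f^j$ is nonzero at $p$, and vanishes to order at least $j$ at the other points of $Y$. Since $c-(B-2)j\ge j-1$, its multiples of degree $c$ realize every $(j-1)$-jet at $p$. So the fatpoints impose independent conditions in degree $c$.
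\end{proof}

In type III, let $E'$ be the sum of the exceptional curves for the three planes $x_i=0$, and $E''$ the sum for the other six. Write
\[
(c;\alpha,\beta)=cE_0-\alpha E'-\beta E''.
\]
The three coordinate axes have $k_u=4$. Their curves $C_u$ add up to $(3;2,1)$, and each meets $(c;\alpha,\beta)$ in $c-2\alpha-2\beta$. The four lines spanned by $(1,\pm1,\pm1)$ have $k_u=3$. Their curves add up to $(4;0,2)$, and each meets $(c;\alpha,\beta)$ in $c-3\beta$. Lemma~\ref{star} applies to $E'$ with $B=3$, and to $E''$ with $B=4$.

\begin{lemma}\label{fano}
In type III, let $F=(c;\alpha,\beta)$ with $\alpha\ge-1$ and $\beta\ge0$. If $F\cdot C_u\ge-1$ for all $u\in P$, then $H^1(F)=0$.
\end{lemma}
\begin{proof}
Suppose $C$ is a disjoint union of smooth rational curves, each meeting $F$ in at least $-1$. Then $H^1(\OO_C(F))=0$, so $H^1(F-C)=0$ implies $H^1(F)=0$.

Our hypothesis is that $c\ge2\alpha+2\beta-1$ and $c\ge3\beta-1$. By Lemma~\ref{star} the second inequality gives $H^1((c;0,\beta))=0$. This settles the case $\alpha=0$, and taking $C=E'$ settles $\alpha=-1$. If $\alpha\ge1$ and $\beta=0$, use Lemma~\ref{star} and the first inequality. If $\alpha,\beta\ge1$, let $C$ be the union of the three curves with $k_u=4$. Then $F-C=(c-3;\alpha-2,\beta-1)$ again satisfies the hypotheses, and we conclude by induction on $\beta$.
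\end{proof}

\begin{thm}\label{local}
If $Z$ is magic, then for every $n\ge1$,
\[
\Syz(Z)=\sum_{u\in P}\Syz(Z_u).
\]
The sum is direct in each degree $d\ge n$ for which $d\ge\sum_{u\in P}b_u$.
\end{thm}
\begin{proof}
Since $G\cdot E_0=d-\sum b_u$, the second assertion follows from the first and Lemma~\ref{reduce}(3). We prove the first for each type.

{\em Type I.} Write $Z=Z_u\cup\{H_0\}$. The form $\ell_{H_0}^n$ is a nonzerodivisor modulo $J(Z_u)$, so its coefficient in any syzygy lies in $J(Z_u)$. Hence $\Syz(Z)$ is generated by $\Syz(Z_u)$ and the Koszul syzygies on the pairs $\{H_0,H\}$. The lines $u$ and $H_0\cap H$ all belong to $P$.

For the remaining types we show that $H^1(G)=0$ for all $d\ge n$, which suffices by Lemma~\ref{reduce}(2).

{\em Type II.} All the $k_u$ equal $B-1$, so $G=cE_0-j\sum E_H$ for some integers $c,j$. By \eqref{window}, $c-(B-1)j\ge-1$. If $j\ge0$, Lemma~\ref{star} applies to $G$. If $j<0$, then $b_u>0$, so by \eqref{window} Lemma~\ref{star} applies to
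\[
K_X-G=(-3-c)E_0-(-1-j)\sum E_H .
\]
Serre duality then gives $H^1(G)=0$.

{\em Type III.} Put $c_1=\lfloor n/3\rfloor$, $c_2=\lfloor n/2\rfloor$ and $\epsilon=2c_2-3c_1$, so that $-1\le\epsilon\le2$. Then $G=(c;\alpha,\beta)$, where
\[
\alpha=m-2(m-c_1)_+,\qquad\beta=m-(m-c_1)_+-2(m-c_2)_+ .
\]
There are three ranges for $m$:
\[
\begin{array}{ccl}
m\le c_1&\Rightarrow&\alpha=\beta=m,\\
c_1<m\le c_2&\Rightarrow&\beta=c_1,\quad\alpha\ge2c_1-c_2=(c_1-\epsilon)/2\ge-1,\\
c_2<m&\Rightarrow&\beta=2\alpha+\epsilon .
\end{array}
\]
In each range $\beta\ge0$ implies $\alpha\ge-1$, and then Lemma~\ref{fano} applies to $G$ by \eqref{window}. If $\beta<0$ we are in the last range, so all $b_u$ are positive and $\alpha\le0$. By \eqref{window}, Lemma~\ref{fano} then applies to $K_X-G=(-3-c;-1-\alpha,-1-\beta)$, and we again finish with Serre duality.
\end{proof}

If $d<\sum b_u$, then $h^0(D)=h^0(G)=0$. Since $h^0(D)=\dim(R/J(Z))_d$, we obtain the Hilbert function:

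\begin{corollary}\label{hilb}
Let $Z$ be magic and $d\ge n$. If $d<\sum_{u\in P}b_u$, then $(R/J(Z))_d=0$. Otherwise
\[
\dim\big(R/J(Z)\big)_d=\binom{d+2}2-z\binom{m+1}2+\sum_{u\in P}\sum_{i=1}^m\big((k_u-1)i-n\big)_+ .
\]
\end{corollary}

\section{Tetrahedral partitions}
We return to $\Delta$, and put $n=r+1$. For each plane $H$ fix a linear form $\ell_H\in A$ defining the cone over $H$. For a set $T$ of planes, let $\Syz_A(T)$ be the module of syzygies over $A$ on the forms $\ell_H^n$, $H\in T$. If these planes pass through a point $v$, then in coordinates centered at $v$ we have $A=R[x_0]$ and $\Syz_A(T)=\Syz(T)[x_0]$.

We use Billera's complex \cite{b}, as modified by Schenck and Stillman \cite{sst}. Let $\mathcal R$ be the simplicial chain complex of $(\Delta,\partial\Delta)$ with coefficients in $A$. Let $\mathcal J$ be the subcomplex whose summand at an interior face $\gamma$ is $\langle\ell_H^n\mid H\in Z(\gamma)\rangle$. Then $H_3(\mathcal R/\mathcal J)=C^r(\hat\Delta)$.

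\begin{thm}[Schenck, \cite{s1}]\label{crit}
For a simplicial $3$-ball $\Delta\subseteq\RR^3$, the module $C^r(\hat\Delta)$ is free iff $H_i(\mathcal R/\mathcal J)=0$ for all $i<3$.
\end{thm}

As $H_i(\mathcal R)=0$ for $i<3$, the condition is equivalent to $H_0(\mathcal J)=H_1(\mathcal J)=0$. The simplicial boundary also gives a map
\[
\partial:\bigoplus_{e}\Syz_A(Z(e))\longrightarrow\bigoplus_{v}\Syz_A(Z(v)),
\]
where the sums are over the interior edges and vertices.

\begin{lemma}\label{onto}
If {\rm(a)} holds, then $C^r(\hat\Delta)$ is free iff $\partial$ is surjective. If $C^r(\hat\Delta)$ is free and $n\ge|Z(\gamma)|$ for all interior faces $\gamma$, then {\rm(a)} holds.
\end{lemma}
\begin{proof}
An interior face $\gamma$ belongs to $\Delta_H$ iff $H\in Z(\gamma)$. So there is an exact sequence of complexes $0\to\mathcal K\to\mathcal F\to\mathcal J\to0$, where
\[
\mathcal F=\bigoplus_H C_\bullet(\Delta_H,\Delta_H\cap\partial\Delta;\RR)\otimes A(-n),
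\]
and $\mathcal K$ is the two term complex given by $\partial$. Condition (a) says that $H_0(\mathcal F)=H_1(\mathcal F)=0$. When it holds, the long exact sequence gives $H_0(\mathcal J)=0$ and $H_1(\mathcal J)\simeq\operatorname{coker}\partial$. This proves the first statement.

The $n$th powers of at most $n+1$ pairwise nonproportional linear forms are linearly independent, as one sees by restricting to a general two dimensional subspace. So under the second hypothesis, $\mathcal F$ and $\mathcal J$ agree in degree $n$. The vanishing of $H_0(\mathcal J)_n$ and $H_1(\mathcal J)_n$ is then condition (a).
\end{proof}

\begin{prop}\label{suff}
If {\rm(a)}, {\rm(b)} and {\rm(c)} hold, then $C^r(\hat\Delta)$ is free for every $r\ge0$.
\end{prop}
\begin{proof}
For an interior vertex $v$ and $T\subseteq Z(v)$, let $[v,T]$ be the image in $\operatorname{coker}\partial$ of $\Syz_A(T)$, placed in the summand for $v$. If $v$ is a boundary vertex, put $[v,T]=0$. For every interior edge $e=vw$ we have $[v,Z(e)]=[w,Z(e)]$. By Lemma~\ref{onto} and Theorem~\ref{local}, it suffices to show that $[v,Z(v)_u]=0$ for each interior vertex $v$ and heavy line $u$ of $Z(v)$. We use descending induction on $|Z(v)_u|$.

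Put $T=Z(v)_u$, and take a shortest sequence of edges as in (c), ending at $w$. Each edge except the last is heavy at both ends. Hence $Z(e)=T$ for every edge $e$ of the sequence, and $[v,T]=[w,T]$. If $w$ is on the boundary we are done, so suppose $w$ is interior.

If $u$ is a heavy line of $Z(w)$, then $T\subsetneq Z(w)_u$, because the last edge is not heavy at $w$. By induction $[w,T]\subseteq[w,Z(w)_u]=0$. If $u$ is not a heavy line of $Z(w)$, then by Lemma~\ref{identity} every heavy line of $Z(w)$ lies on more than $|Z(w)_u|\ge|T|$ planes of $Z(w)$. By induction and Theorem~\ref{local}, $[w,Z(w)]=0$, and again $[w,T]=0$.
\end{proof}

For an interior vertex $v$, the set $Z(v)$ contains the planes of three faces of a tetrahedron, so $\delta(Z(v))$ is defined. Let $z$ now denote the maximum of $3$ and the numbers $|Z(\gamma)|$ for interior faces $\gamma$. Let $\delta$ be the minimum of $1$ and the nonzero numbers $\delta(Z(v))$. Define
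\begin{equation}\label{r0}
r_0(\Delta)=z^3/\sqrt\delta .
\end{equation}

\begin{prop}\label{nec}
If $C^r(\hat\Delta)$ is free for some $r\ge r_0(\Delta)$, then {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
\end{prop}
\begin{proof}
By Lemma~\ref{onto}, (a) holds and $\partial$ is surjective. Projecting to the summand of an interior vertex $v$ gives $\Syz(Z(v))=\sum_{e\ni v}\Syz(Z(e))$. Each edge at $v$ spans an axis of $Z(v)$, so $\Syz(Z(v))$ is locally generated. Now (b) follows from Proposition~\ref{notmagic}.

Suppose that (c) fails for $v$ and $u$. Put $T=Z(v)_u$ and $k=|T|$. Let $\Gamma$ consist of $v$ and all vertices reached from $v$ by a sequence of edges in $u$, each heavy at its initial vertex. Since (c) fails, all such edges are heavy at both ends. So each $w\in\Gamma$ is an interior vertex, $u$ is a heavy line of $Z(w)$, and $Z(w)_u=T$. We will show that $\partial$ is not surjective in degree
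\[
d=n+\Big\lfloor\frac n{k-1}\Big\rfloor .
\]
By Lemma~\ref{pencil}, this is the first degree in which $\Syz_A(T)$ is nonzero. A set of fewer than $k$ planes through a line has no syzygies in degree $d$. This is clear if $k=2$, and for $k\ge3$ it holds because $n\ge z^3$ gives $\frac n{k-2}\ge\frac n{k-1}+1$.

Fix $w\in\Gamma$, and apply the notation of \S3 and \S4 to $Z(w)$. We have $m\le\frac n{k-1}+1$ and $k>t$. Thus, for each heavy line $u'$,
\[
b_{u'}\le\frac n{k-1}\cdot\frac{(k_{u'}-k)_+}{k_{u'}-1}+2\le\frac{n\,a_{u'}}{k-1}+2 .
\]
Summing and using \eqref{small}, we obtain
\[
d-\sum_{u'}b_{u'}\ge\frac{n(k-t)}{k-1}-2z-1=na_u-2z-1\ge z^2-2z-1>0 .
\]
By Theorem~\ref{local}, $\Syz(Z(w))_d$ is the direct sum of the spaces $\Syz(Z(w)_{u'})_d$ over the heavy lines $u'$. The summand for $u$ is $\Syz(T)_d=\Syz_A(T)_d$. Setting $x_0=0$ in coordinates centered at $w$, and projecting to this summand, gives a linear map
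\[
\pi_w:\Syz_A(Z(w))_d\longrightarrow\Syz_A(T)_d .
\]
It is the identity on $\Syz_A(T)_d$, and is zero on $\Syz_A(Z(w)_{u'})_d$ for heavy $u'\ne u$.

Let $\pi=\sum_{w\in\Gamma}\pi_w$, a nonzero map on the degree $d$ part of the target of $\partial$. We claim that $\pi\partial=0$. Let $0\ne\xi\in\Syz_A(Z(e))_d$, so that $|Z(e)|\ge k$. We may assume that $e$ has an endpoint $w\in\Gamma$. If $e\subseteq u$, then $Z(e)=T$ and $e$ is heavy at $w$. So both endpoints lie in $\Gamma$, and $\pi\partial\xi=\xi-\xi=0$. If $e\not\subseteq u$, the other endpoint is not in $\Gamma$, and $e$ spans an axis $u'\ne u$ of $Z(w)$ with $k_{u'}\ge k>t$. This axis is heavy, so $\pi_w(\xi)=0$. The claim follows, contradicting the surjectivity of $\partial$.
\end{proof}

Propositions~\ref{suff} and~\ref{nec} prove Theorem~\ref{main}. Taking the Euler characteristic of $\mathcal R/\mathcal J$ and using Theorem~\ref{crit} yields a dimension formula:

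\begin{corollary}\label{dim}
If $\Delta$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}, then for all $r,d\ge0$,
\[
\dim C^r_d(\Delta)=\sum_\gamma(-1)^{3-\dim\gamma}\sum_{j=0}^d\dim\big(R/J(Z(\gamma))\big)_j .
\]
Here $\gamma$ runs over the interior faces, each translated to contain the origin, and $Z(\gamma)$ is empty for a tetrahedron. The edge terms are given by Lemma~\ref{pencil}, and the vertex terms by Corollary~\ref{hilb}.
\end{corollary}

There is a similar dichotomy for the ungraded $R$-module $C^r(\Delta)$ of splines on $\Delta$.

\begin{corollary}
If $C^r(\Delta)$ is free for infinitely many $r$, then it is free for all $r$. This happens iff the star of every vertex satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{corollary}
\begin{proof}
By \cite{br}, $C^r(\Delta)$ is free iff $C^r(\Sigma)$ is free for the star $\Sigma$ of each vertex. Such a star is a ball. In coordinates centered at the vertex, $C^r(\Sigma)$ is graded and $C^r(\hat\Sigma)=C^r(\Sigma)[x_0]$. Apply Theorem~\ref{main} to each $\Sigma$.
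\end{proof}

\section{Examples and a conjecture}
\begin{example}
The mirrors of a finite reflection group of rank three form a magic set. The reducible groups give type I, and $B_3$ gives type III. The groups $A_3$ and $H_3$ give type II: the heavy lines are the four threefold axes of the tetrahedron and the six fivefold axes of the icosahedron, respectively.

Now suppose that $\Delta$ is a convex polytope, cut into tetrahedra by planes which pass all the way through it. Each nonempty $\Delta_H$ is a disk meeting $\partial\Delta$ in its boundary circle, so (a) holds. For (c), follow $u$ until reaching the boundary or a vertex where $u$ is not heavy. Hence $C^r(\hat\Delta)$ is free for all $r$ iff $Z(v)$ is magic at every interior vertex.

In particular, this holds for any convex polytope tiled by alcoves of an irreducible affine reflection group. So Corollary~\ref{dim} applies to the standard partitions of a box of cubes into $6$, $24$ or $48$ tetrahedra per cube.
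\end{example}

\begin{example}
Condition (c) does not follow from (a) and (b). Let $q_1,q_2,q_3$ be the standard basis vectors, $v=(0,0,0)$ and $w=(1,1,1)$. The octahedron with vertices $\pm q_i$ and the octahedron with vertices $q_i$, $2w-q_i$ meet in the triangle $q_1q_2q_3$. Divide each into eight tetrahedra from its center. The resulting complex satisfies (a), (b) and (c).

Now replace the two tetrahedra containing $q_1q_2q_3$ by the three tetrahedra $vwq_iq_j$. Each new plane contains a single interior triangle $vwq_i$, which meets the boundary only at $q_i$, so (a) still holds. Both $Z(v)$ and $Z(w)$ become magic of type II, with $B=4$. But $vw$ is heavy at both ends, and is the only edge on its line. So (c) fails, and this one flip destroys freeness for all large $r$.
\end{example}

The proof of Theorem~\ref{main} depends on the fact that $X$ is a surface, and on Theorem~\ref{murty}. We expect that the dichotomy itself does not.

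\begin{conj}
Let $\Delta$ be a simplicial $N$-ball in $\RR^N$. If $C^r(\hat\Delta)$ is free for infinitely many $r$, then it is free for all $r$.
\end{conj}

This holds for $N=2$ by \cite{ds}, and for $N=3$ by Theorem~\ref{main}.

\end{document}
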